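\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openprob}[theorem]{Open Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Oh}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
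\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Br}{Br}
\numberwithin{equation}{section}

\begin{document}
\title[Kuranishi Spaces in Small Kodaira Dimension]{Murphy's Law and the Morrow--Kodaira Problem in Small Kodaira Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every singularity defined over the algebraic numbers is the Kuranishi space of a smooth minimal projective threefold of Kodaira dimension one, with no smooth factor added. The same holds in every dimension $n\geq 3$ and every positive Kodaira dimension. We also construct, for all $n\geq 3$, a manifold of Kodaira dimension zero whose Kuranishi space is a double point. This completes the list of dimensions and Kodaira dimensions in which there are rigid, but not infinitesimally rigid, compact complex manifolds.
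\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The small deformations of a compact complex manifold $X$ are parametrized by its \emph{Kuranishi space}, an analytic germ with tangent space $H^1(X,\Theta_X)$. The manifold is \emph{rigid} if this germ has dimension zero, and \emph{infinitesimally rigid} if it is a reduced point. Morrow and Kodaira \cite[p.~45]{MK} asked for a manifold with the first property but not the second.

The first examples are surfaces of general type, due to Bauer and Pignatelli \cite{BP}. Multiplying them by rigid manifolds, these authors obtained examples of dimension $n$ and Kodaira dimension $\kappa$ for
\[
(n,\kappa)=(3,-\infty),\ (4,-\infty),\ (4,4)\qquad\text{and for}\qquad n\geq 5,\quad \kappa\neq 0,1,3.
\]
The rigid manifolds of Kodaira dimension one of Bauer and Gleissner \cite{BG} add the pairs $(n,3)$ with $n\geq 5$. A surface with ample canonical bundle was found in \cite{BBP}, and Krishna \cite{Kr} recently used an equivariant version of the product construction to obtain an obstructed canonically polarized threefold.

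A product with a surface of general type never has Kodaira dimension $0$ or $1$. Hence, besides some cases in dimensions three and four, the following was left open:

\begin{question}
Are there rigid, but not infinitesimally rigid, compact complex manifolds of Kodaira dimension $0$ or $1$?
\end{question}

More generally, one may ask which Kuranishi spaces occur in a given Kodaira dimension. This is most interesting for \emph{minimal} manifolds, by which we mean projective manifolds with semiample canonical bundle. For $\kappa=0$, their Kuranishi spaces are smooth by the Bogomolov--Tian--Todorov theorem. For $\kappa=n\geq 2$, Vakil \cite{Va} proved \emph{Murphy's law}: every singularity of finite type over $\ZZ$ occurs up to a smooth factor. Because of this factor, his theorem gives no information on rigid manifolds, and he asked whether it can be removed. For $\kappa=1$, obstructed elliptic surfaces have been known since the work of Kas \cite{Ka}.

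Our main result says that, from dimension three on, all singularities already occur in Kodaira dimension one, and that no smooth factor is needed.

\begin{thmA}
Let $Z$ be a scheme of finite type over $\Qb$ and $z\in Z(\Qb)$. Let $n\geq 3$ and $1\leq\kappa\leq n$. Then there is a complex projective manifold $X$ such that:
\begin{enumerate}
\item $X$ has dimension $n$ and Kodaira dimension $\kappa$.
\item $K_X$ is semiample and $H^0(X,\Theta_X)=0$.
\item The Kuranishi space of $X$ is isomorphic to the analytic germ of $Z_\CC$ at $z$.
\end{enumerate}
\end{thmA}

The statement is false for $\kappa=0$, as we have just recalled. It is also false for $(n,\kappa)=(2,1)$, since by Bauer and Catanese \cite[Theorem~1.3]{BC} no surface of Kodaira dimension one is rigid. In Kodaira dimension zero, we therefore turn to non-minimal manifolds, and we arrive at a complete answer to the question above:

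\begin{thmB}
Let $n\geq 1$ and $\kappa\in\{-\infty,0,1,\ldots,n\}$. A rigid, but not infinitesimally rigid, compact complex manifold of dimension $n$ and Kodaira dimension $\kappa$ exists if and only if
\[
n\geq 3\qquad\text{or}\qquad (n,\kappa)=(2,2).
\]
It can be chosen minimal if and only if, in addition, $\kappa\geq 1$.
\end{thmB}

Let us describe the manifolds of Theorem~A for $(n,\kappa)=(3,1)$. Two rational functions $f_1,f_2$ on a curve $C$ define two families of elliptic curves in Legendre form. The threefold $X$ is a smooth model of a quadratic twist of the associated family of Kummer surfaces. The twist is chosen so that no singular fibre can split. As a result, deforming $X$ amounts to deforming $(C,f_1,f_2)$ while keeping all multiplicities and coincidences over $0,1$ and $\infty$.

We let $f_i$ factor through a Belyi map $C_i\to\PP^1$. Covers of the line branched in three points are rigid, so only the position of $C$ in the fixed surface $C_1\times C_2$ can vary, and the coincidences force $C$ to pass through finitely many given points. Finally, we show that the Hilbert schemes of such curves have arbitrary singularities.

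Transferring a deformation problem to an abelian cover is a method of Fantechi and Pardini \cite{FP}, on which \cite{Va} is also based. There, the branch divisors are taken sufficiently ample. This makes the cover of general type, and the branch divisors bring in moduli of their own. We use no auxiliary ample divisors. Instead, we combine the deformation theory of double covers of Cynk and van Straten \cite{CvS} with fibre products in the style of Schoen \cite{Sch}.

Section~\ref{se2} contains the facts on deformations of pairs and double covers that we need. In Section~\ref{se3}, we introduce marked curves and relate them, by means of Belyi maps, to curves on a product of two curves. The latter are studied in Section~\ref{se4}. Theorem~A is proved in Section~\ref{se5}, up to a vanishing theorem, and Section~\ref{se6} treats Kodaira dimension zero and Theorem~B. The vanishing theorem is established in Section~\ref{se7}.


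\section{Deformations of Pairs and Double Covers}\label{se2}

Here we fix our notation and give conditions under which a resolved double cover has the same deformations as its branch data. We refer to \cite{Se} for general deformation theory.

\begin{conventions}
We work over $\CC$ and view $\Qb$ as a subfield. The letter $\La$ denotes a local Artinian $\CC$-algebra with residue field $\CC$, and a subscript $\La$ indicates a flat lifting over $\La$. For a pointed scheme $(Z,z)$, we let $h_Z(\La)$ be the set of $\La$-points of $Z$ centred at $z$. Local coordinates are analytic.

A \emph{pair} $(Y,B)$ consists of a projective manifold and a reduced simple normal crossing divisor. A deformation of $(Y,B)$ is a deformation of $Y$ together with a lifting of each component of $B$. The resulting functor $\Def(Y,B)$ has tangent space $H^1(Y,\Theta_Y(-\log B))$, and it is pro-representable if $H^0(Y,\Theta_Y(-\log B))=0$.
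\end{conventions}

\begin{rem}\label{basic}
We shall use the following standard facts.
\begin{enumerate}
\item If $H^0(X,\Theta_X)=0$ and $\Def(X)\simeq h_Z$, then the Kuranishi space of $X$ is the analytic germ $(Z,z)$. Indeed, formally isomorphic analytic germs are isomorphic \cite{Ar}.
\item Let $\Phi\colon F\to G$ and $\Psi\colon G\to F$ be morphisms of pro-representable functors with $\Psi\circ\Phi=\mathrm{id}$. If $\Psi$ is injective on tangent spaces, then both are isomorphisms. Indeed, the ring homomorphism defining $\Psi$ is surjective and has a left inverse.
\item A morphism of pro-representable functors is an isomorphism if it is bijective on tangent spaces and injective on compatible obstruction spaces.
\item Let $G$ be a connected submanifold of codimension at least two of a projective manifold $U$. Blowing up identifies the deformations of the inclusion $G\subset U$ with the deformations of $\mathrm{Bl}_G\,U$, cf.\ \cite{Ho}. In particular, if $H^0(\Theta_U)=H^1(\Theta_U)=0$ and $H^0(N_{G/U})=0$, then $H^0(\Theta)=H^1(\Theta)=0$ also holds for the blowup.
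\end{enumerate}
\end{rem}

The next lemma is a version for pairs of the usual way of blowing down deformations, cf.\ \cite{Wa}.

\begin{lemma}\label{descent}
Let $(Y',B')$ and $(Y,B)$ be pairs and $\sigma\colon Y'\to Y$ a morphism with $R\sigma_*\Oh_{Y'}=\Oh_Y$ and $\sigma^{-1}(B)\subset B'$. Then:
\begin{enumerate}
\item Every deformation of $(Y',B')$ functorially induces a deformation of $(Y,B)$ and a lifting $\sigma_\La$ of $\sigma$. If $D$ is a component of $B$ and $\sigma^*D=\sum k_aB'_a$, then $\sigma_\La^*D_\La=\sum k_aB'_{a,\La}$.
\item If the differential $\Theta_{Y'}(-\log B')\to\sigma^*\Theta_Y(-\log B)$ is an isomorphism, then $\Def(Y',B')\to\Def(Y,B)$ is bijective on tangent spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R^1\sigma_*\Oh_{Y'}=0$, the functor $N\mapsto\sigma_*(\Oh_{Y'_\La}\otimes_\La N)$ is exact on finite $\La$-modules. Hence $\Oh_{Y_\La}:=\sigma_*\Oh_{Y'_\La}$ is a flat lifting of $\Oh_Y$. The ideal $J$ of $\sum k_aB'_{a,\La}$ lifts $\sigma^*\Oh_Y(-D)$, so for the same reason, $\sigma_*J$ is a flat lifting of $\Oh_Y(-D)$. By Nakayama's lemma, a local section of $\sigma_*J$ lifting an equation of $D$ generates both $\sigma_*J$ and $J$. This proves (1).

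Under the assumption of (2), we have $R\sigma_*\Theta_{Y'}(-\log B')=\Theta_Y(-\log B)$. Thus, the first order deformations of both pairs are described by the same cocycles on an affine covering of $Y$.
\end{proof}

Now let $(Y,B)$ be a pair with $0\neq B\in|2L|$ for a line bundle $L$, and put $M:=K_Y+L$. Blow up the intersection of two components of $B$, with exceptional divisor $E$. The strict transform of $B$ belongs to $|2(L-E)|$ and forms a simple normal crossing divisor together with $E$. Here and below, we often omit pullbacks of line bundles from the notation. Treating all pairs of components in turn, we reach a pair $(\widetilde Y,\widetilde B)$ such that $\widetilde B\in|2\widetilde L|$ is smooth and $K_{\widetilde Y}+\widetilde L=M$. The double cover $X\to\widetilde Y$ branched along $\widetilde B$ is a projective manifold, and
\begin{equation}\label{KX}
K_X\ \text{is the pullback of}\ M.
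\end{equation}
We call $X$ the \emph{resolved double cover} of $(Y,B)$. The computation of $H^1(X,\Theta_X)$ in the following proof is that of \cite{CvS}.

\begin{proposition}\label{doublecover}
Let $n=\dim Y\geq 3$ and assume that
\begin{enumerate}
\item $H^0(Y,\Theta_Y(-\log B))=0$,
\item $H^q(Y,\Omega^1_Y\otimes M)=0$ for $q\geq n-1$, and
\item $H^0(V,K_V-M)=0$ for every component $V$ of the intersection of two components of $B$.
\end{enumerate}
Then $H^0(X,\Theta_X)=0$ and $\Def(X)\simeq\Def(Y,B)$.
\end{proposition}

\begin{proof}
Let $\sigma\colon Y'\to Y$ be the first blowup, $V$ its centre and $B'$ the strict transform of $B$. We claim that $(Y',B')$ again satisfies (1)--(3) and has the same deformations as $(Y,B)$.

All cohomology groups of $\Oh_E(E)$ vanish. Hence, adding $E$ to $B'$ changes neither the global logarithmic vector fields nor the deformation functor. Moreover,
\[
\Theta_{Y'}(-\log(B'+E))=\sigma^*\Theta_Y(-\log B).
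\]
This gives (1). The blowup can be carried out over any $\La$, and Lemma~\ref{descent} provides a left inverse to this operation which is bijective on tangent spaces. So $\Def(Y',B')\simeq\Def(Y,B)$ by Remark~\ref{basic}(2).

The sequence $0\to\sigma^*\Omega^1_Y\to\Omega^1_{Y'}\to\Omega^1_{E/V}\to 0$ yields exact sequences
\[
H^q(Y,\Omega^1_Y\otimes M)\longrightarrow H^q(Y',\Omega^1_{Y'}\otimes M)\longrightarrow H^{q-1}(V,M).
\]
For $q\geq n-1$, the last group vanishes by (3) and Serre duality on $V$. This gives (2). As $B'+E$ has normal crossings, no component of the intersection of two components of $B'$ lies in $E$. Each of them is therefore birational to a corresponding stratum of $B$, which gives (3) and proves the claim.

By induction, we may now assume that $B$ is smooth. The direct image of $\Theta_X$ splits into its invariant part $\Theta_Y(-\log B)$ and its anti-invariant part $\Theta_Y\otimes L^{-1}$. The group $H^i(\Theta_Y\otimes L^{-1})$ is dual to $H^{n-i}(\Omega^1_Y\otimes M)$ and vanishes for $i=0,1$. Thus $H^0(\Theta_X)=0$, and the covering involution acts trivially on $H^1(\Theta_X)$. Being of finite order, it acts trivially on the ring pro-representing $\Def(X)$. It therefore lifts uniquely to every $X_\La$, and $X_\La$ is a double cover of a deformation of $(Y,B)$.

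Conversely, let $(Y_\La,B_\La)$ be given. The kernel of $\Pic(Y_\La)\to\Pic(Y)$ is a complex vector space, and its cokernel embeds into one. Hence $L$ has a unique lifting with square $\Oh(B_\La)$. Since the units of $\La$ are squares, this lifting determines a unique double cover deforming $X$. The two constructions are mutually inverse.
\end{proof}


\section{Marked Curves and Belyi Maps}\label{se3}

The input for our construction is a curve with several rational functions. Write $\mu_m$ for the group of $m$-th roots of unity and put
\[
T_m:=\{0,\infty\}\cup\mu_m\subset\PP^1.
\]
Only $T_1=\{0,1,\infty\}$ and $T_3$ will be used. A reader interested in Kodaira dimension one may take $m=1$ throughout.

\begin{definition}\label{marked}
Let $m_1,\ldots,m_r\in\{1,3\}$.
\begin{enumerate}
\item A \emph{marked curve of type} $[m_1,\ldots,m_r]$ is a tuple $\cC=(C,f_1,\ldots,f_r)$, where $C$ is a smooth projective curve of genus at least two and the $f_i\colon C\to\PP^1$ are finite morphisms. We denote by $e_i(c)$ the ramification index of $f_i$ at $c$ and put
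\[
S:=\bigcup_i f_i^{-1}(T_{m_i}).
\]
\item We say that $\cC$ is \emph{even} if $|S|+\sum_i\deg f_i$ is even.
\item A \emph{deformation} of $\cC$ consists of a deformation $C_\La$, a section $c_\La$ lifting each $c\in S$, and liftings $f_{i,\La}\colon C_\La\to\PP^1$ such that
\[
f_{i,\La}^*(t)=\sum_{f_i(c)=t}e_i(c)\,c_\La\qquad\text{for all $i$ and all } t\in T_{m_i}.
\]
Their isomorphism classes form the functor $\Def(\cC)$.
\end{enumerate}
\end{definition}

Note that a point of $S$ has only one lifting $c_\La$, even if it belongs to several of the sets $f_i^{-1}(T_{m_i})$. This is what links the functions to each other.

A \emph{Belyi map} is a finite morphism from a smooth projective curve to $\PP^1$ which is unramified outside $T_1$. We need the following refinement of Belyi's theorem.

\begin{theorem}[Mochizuki \cite{Mo}, see also \cite{SZ}]\label{mochizuki}
Let $P$ and $P'$ be disjoint finite sets of closed points on a smooth projective curve over $\Qb$. Then there is a Belyi map $\beta$, defined over $\Qb$, with $\beta(P)\subset T_1$ and $\beta(P')\cap T_1=\emptyset$.
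\end{theorem}

\begin{corollary}\label{belyi}
In Theorem~\ref{mochizuki}, one can achieve in addition that $\deg\beta$ is even and that $\beta(P')\cap T_3=\emptyset$.
\end{corollary}

\begin{proof}
We compose $\beta$ with $h(u)=1-(1-u^p)^{2q}$ for suitable primes $p$ and $q$. This is a Belyi map of even degree with $h(T_1)\subset T_1$. Choose $p$ so large that $u^p\notin\{1,2\}$ for all $u\in\beta(P')$. The numbers $y=1-u^p$ are then different from $0$ and $\pm1$. For such $y$, the equation $y^{2q}=1$ holds for at most one prime $q$. The same is true of $y^{2q}=1-\zeta$ for a primitive third root of unity $\zeta$, since $|1-\zeta|\neq1$. Hence $h(\beta(P'))\cap T_3=\emptyset$ for large $q$.
\end{proof}

We use these maps to turn curves on a product of two curves into marked curves.

\begin{definition}\label{admissible}
Let $C_1,C_2$ be smooth projective curves, $C\subset C_1\times C_2$ a smooth connected curve of genus at least two with finite projections $g_i\colon C\to C_i$, and $\Gamma\subset C$ a finite set, all defined over $\Qb$. Put $P_i:=g_i(\Gamma)$. We call $(C,\Gamma)$ \emph{admissible} if
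\begin{enumerate}
\item $C\cap(P_1\times P_2)=\Gamma$,
\item $P_i$ is disjoint from the branch locus $\Br(g_i)$ for $i=1,2$, and
\item $|\Gamma|$ is even.
\end{enumerate}
We let $\Hilb(C,\Gamma)(\La)$ be the set of liftings $C_\La\subset C_1\times C_2\times\Spec\La$ containing $\Gamma\times\Spec\La$.
\end{definition}

\begin{proposition}\label{hilbtomarked}
Let $(C,\Gamma)$ be admissible. For every type $[m_1,\ldots,m_r]$ with $r\geq 2$, there is an even marked curve $\cC$ of this type with $\Def(\cC)\simeq\Hilb(C,\Gamma)$.
\end{proposition}

\begin{proof}
By admissibility, $P_1$ is disjoint from
\[
P_1':=\Br(g_1)\cup g_1\big(g_2^{-1}(P_2)\setminus\Gamma\big).
\]
Let $\beta_1\colon C_1\to\PP^1$ be given by Corollary~\ref{belyi} for $(P_1,P_1')$. Put $f_i:=\beta_1\circ g_1$ for all $i\neq 2$ and $S_1:=\bigcup_{i\neq2}f_i^{-1}(T_{m_i})$. By the choice of $P_1'$, we have $S_1\cap g_2^{-1}(P_2)=\Gamma$. Hence $P_2$ is disjoint from
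\[
P_2':=\Br(g_2)\cup g_2(S_1\setminus\Gamma).
\]
Let $\beta_2$ be given by Corollary~\ref{belyi} for $(P_2,P_2')$, and put $f_2:=\beta_2\circ g_2$ and $S_2:=f_2^{-1}(T_{m_2})$. Then
\[
S=S_1\cup S_2,\qquad S_1\cap S_2=\Gamma,
\]
and $S_i$ is a union of unramified fibres of $g_i$. By Hurwitz's formula, the number $|\beta_i^{-1}(T_m)|=m\deg\beta_i+2-2g(C_i)$ is even. So $|S_1|$, $|S_2|$, $|\Gamma|$ and all $\deg f_i$ are even, and $\cC=(C,f_1,\ldots,f_r)$ is an even marked curve.

Let $C_\La\in\Hilb(C,\Gamma)(\La)$, with projections $g_{i,\La}$. For $c\in S_i$, let $c_\La$ be the component of $g_{i,\La}^{-1}(g_i(c))$ supported at $c$. For $c\in\Gamma$, both values of $i$ give the section $c\times\Spec\La$. Composing the projections with $\beta_1$ and $\beta_2$, we thus obtain a deformation of $\cC$.

Conversely, consider a deformation of $\cC$. The functions $f_{i,\La}$ with $i\neq2$ have the same zeros and poles, so they differ by units of $\La$. They also take the value $1$ along the same sections, so they are equal.

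For $i=1,2$, there is a unique lifting $g_{i,\La}\colon C_\La\to C_i$ of $g_i$ with $\beta_i\circ g_{i,\La}=f_{i,\La}$. Outside $S_i$, this holds because $\beta_i$ is \'etale at the image points. Near $c\in S_i$, choose coordinates in which $\beta_i$ is $y\mapsto y^e$. As $g_i$ is unramified at $c$, we have $e=e_i(c)$. Hence $f_{i,\La}=ut^e$, where $u$ is a unit and $t$ is an equation of $c_\La$. The lifting therefore extends over $c$ as $y=u^{1/e}t$, for a suitable choice of the root. In particular, $g_{i,\La}$ is constant on $c_\La$ with value $g_i(c)$. The map $(g_{1,\La},g_{2,\La})$ is a closed embedding because its reduction is, and its image contains $\Gamma\times\Spec\La$. This construction is inverse to the previous one.
\end{proof}


\section{Curves on a Product of Two Curves}\label{se4}

Fix $(Z,z)$ as in Theorem~A. The goal of this section is an admissible $(C,\Gamma)$ with $\Hilb(C,\Gamma)\simeq h_Z$. All varieties, bundles and sections are chosen over $\Qb$.

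We first realize $h_Z$ by line subbundles of a vector bundle. Let $\cE$ be a vector bundle on a projective manifold and $s$ a nowhere vanishing section. Denote by $\Sub(\cE,s)(\La)$ the set of line subbundles of $\cE\otimes\La$ lifting $\Oh\cdot s$. This functor is the germ of a Quot scheme. It has tangent space $H^0(\cG)$ and obstruction space $H^1(\cG)$, where $\cG:=\cE/\Oh\cdot s$.

\begin{lemma}\label{subbundles}
There are a smooth projective curve $C_1$ of genus at least two, a vector bundle $\cE$ of rank at least two on $C_1$ and a nowhere vanishing section $s$ such that $\Sub(\cE,s)\simeq h_Z$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is closed in $\PP^d$ with $d\geq2$. Choose an abelian variety $A$ of dimension $d$ and a finite morphism $A\to\PP^d$ which is \'etale at $0$ and maps $0$ to $z$; a general projection followed by a projectivity will do. Passing to the preimage, we may assume that $Z\subset A$ and $z=0$. After adding a further point, if necessary, $Z$ is not a single reduced point.

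Let $\widehat A$ be the dual abelian variety and $\cP$ the Poincar\'e bundle. Choose a line bundle $\cL$ on $A$ so positive that, for all $\alpha\in\widehat A$, the bundle $\cL\otimes\alpha$ is very ample and its restriction to $Z$ has no higher cohomology. The Fourier--Mukai transform of $\cL|_Z$ is then a vector bundle on $\widehat A$ with fibres $H^0(Z,\cL\otimes\alpha)$, of rank at least two. We call its dual $\cE$. The evaluation map $\cL|_Z\to\CC_0$ transforms into a surjection $\cE^\vee\to\Oh$, that is, into a nowhere vanishing section $s$ of $\cE$.

An element of $\Sub(\cE,s)(\La)$ is an invertible quotient of $\cE^\vee\otimes\La$ lifting this surjection. As a line bundle, the quotient is isomorphic to $\cP_a$ for a unique point $a\colon\Spec\La\to A$ centred at $0$. Viewed as a sheaf on $\widehat A$, the bundle $\cP_a$ is the transform of $a_*\Oh_{\Spec\La}$. By Mukai's theorem \cite{Mu}, the transform is an equivalence of derived categories, so
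\[
\Hom(\cE^\vee\otimes\La,\cP_a)=\Hom_A(\cL|_Z,\,a_*\Oh_{\Spec\La})\simeq\Ann_\La(I_a).
\]
Here, $I_a\subset\La$ is the ideal generated by the pullback of the ideal of $Z$. These identifications are $\La$-linear and compatible with reduction to $\CC$. Thus, the homomorphisms lifting a non-zero multiple of the given surjection correspond to the units of $\La$ lying in $\Ann_\La(I_a)$. They exist if and only if $I_a=0$, and then they all define the same quotient. This proves $\Sub(\cE,s)\simeq h_Z$ on $\widehat A$.

It remains to lower the dimension. On a projective manifold of dimension at least two, a sufficiently ample smooth divisor $D$ satisfies $H^0(\cG(-D))=H^1(\cG(-D))=0$. Restriction to $D$ is then bijective on $H^0(\cG)$ and injective on $H^1(\cG)$, so it does not change $\Sub(\cE,s)$ by Remark~\ref{basic}(3). After $d-1$ steps, we reach a curve $C_1$. Its canonical bundle is ample by adjunction.
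\end{proof}

To pass from a vector bundle to the ideal of a finite set, we divide by a very negative subsheaf. This device, a Bourbaki sequence, is familiar from liaison theory \cite{Ra}.

\begin{proposition}\label{universal}
There is an admissible $(C,\Gamma)$ on $C_1\times\PP^1$ with $\Hilb(C,\Gamma)\simeq h_Z$.
\end{proposition}

\begin{proof}
Pull $(\cE,s)$ back to $W:=C_1\times\PP^1$. This does not change the cohomology of $\cG$, so we still have $\Sub(\cE,s)\simeq h_Z$. Let $k+1$ be the rank of $\cE$. For a large even power $H$ of an ample line bundle, put
\[
\cF:=(H^{-1})^{\oplus k},\qquad\cN:=\det\cE\otimes H^{k}.
\]
We may assume that $\cN$ is ample and that the homomorphisms $\cF\to\cE$ have arbitrary $1$-jets at any three distinct points.

Let $\varphi\colon\cF\to\cE$ be general. Let $\Gamma$ be the scheme defined by its maximal minors, and let $C\supset\Gamma$ be the zero scheme of the determinant $\delta\in H^0(\cN)$ of the induced map $\cF\to\cG$.

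Locally, $\varphi$ is a $(k+1)\times k$ matrix and $\delta$ is the determinant of a $k\times k$ block. The non-injective matrices form an irreducible variety of codimension two, and for a general one, the block has corank one. The determinant is a submersion at square matrices of corank one, while those of higher corank have codimension four. This gives the following counts, in which ``fibre'' refers to either projection of $W$.

\begin{center}
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{8.6cm}|c|c|}
\hline
configuration & parameters & conditions\\
\hline
a point at which $C$ is singular, or a point of $\Gamma$ at which $\Gamma$ is not a reduced point & $2$ & $\geq3$\\
\hline
a point of $\Gamma$ at which $C$ is tangent to a fibre & $2$ & $\geq3$\\
\hline
a point $\gamma\in\Gamma$, and a second point at which $C$ is tangent to a fibre through $\gamma$ & $3$ & $\geq4$\\
\hline
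three distinct points $(a,b),(a',b')\in\Gamma$ and $(a,b')\in C$ & $4$ & $\geq5$\\
\hline
\end{tabular}
\end{center}

Hence none of these configurations occurs for general $\varphi$. So $C$ is smooth, $\Gamma$ is finite and reduced, and conditions (1) and (2) of Definition~\ref{admissible} hold. Being ample, $C$ is connected and dominates both factors; in particular, it has genus at least two.

By the Hilbert--Burch theorem, there is an exact sequence
\begin{equation}\label{bourbaki}
0\longrightarrow\cF\stackrel{\varphi}{\longrightarrow}\cE\longrightarrow\cI_\Gamma\otimes\cN\longrightarrow0,
\end{equation}
in which $s$ maps to $\delta$. As $\cE$ comes from a curve, $c_2(\cE)=0$, and therefore
\[
|\Gamma|=k\,c_1(\cE)\cdot H+\tbinom{k+1}{2}H^2.
\]
This number is even because $H$ is a square. Thus $(C,\Gamma)$ is admissible.

An element of $\Hilb(C,\Gamma)(\La)$ is the same as an isomorphism class of pairs consisting of a lifting $\eta$ of the trivial line bundle to $W\times\Spec\La$ and a section of $\cI_\Gamma\otimes\cN\otimes\eta$ lifting $\delta$. By Kodaira vanishing and induction on the length of $\La$, we have $H^0(\cF\otimes\eta)=H^1(\cF\otimes\eta)=0$. So, by \eqref{bourbaki}, these sections correspond bijectively to the sections of $\cE\otimes\eta$ lifting $s$. The isomorphism classes of the resulting pairs are the line subbundles $\eta^{-1}\subset\cE\otimes\La$ lifting $\Oh\cdot s$. Hence $\Hilb(C,\Gamma)\simeq\Sub(\cE,s)\simeq h_Z$.
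\end{proof}

Together with Proposition~\ref{hilbtomarked}, this yields:

\begin{corollary}\label{markeduniversal}
For every type $[m_1,\ldots,m_r]$ with $r\geq2$, there is an even marked curve $\cC$ of this type with $\Def(\cC)\simeq h_Z$.
\end{corollary}


\section{The case \texorpdfstring{$\kappa\geq 1$}{of positive Kodaira dimension}}\label{se5}

Let $(Z,z)$, $n$ and $\kappa$ be as in Theorem~A. Put $m_i:=3$ for $1\leq i<\kappa$ and $m_i:=1$ for $\kappa\leq i\leq n-1$. Throughout this section, $\cC=(C,f_1,\ldots,f_{n-1})$ is an even marked curve of type $[m_1,\ldots,m_{n-1}]$ with $\Def(\cC)\simeq h_Z$. We attach to it a pair $(Y,B)$ of dimension $n$, whose resolved double cover will be the manifold $X$.

We begin with two rational surfaces. For $m\in\{1,3\}$, let $\Sigma_m$ be the blowup of $\PP^1\times\PP^1$, with coordinates $(w,x)$, in $(0,0)$, $(\infty,\infty)$ and the points of $\mu_m\times\mu_m$. The curves
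\[
x=0,\qquad x=\infty,\qquad x=\zeta,\qquad x=\zeta w\qquad(\zeta\in\mu_m)
\]
become $2m+2$ disjoint sections of $w\colon\Sigma_m\to\PP^1$. They make $\Sigma_m$ a family of stable pointed rational curves, which is smooth outside $T_m$.

Let $D$ be the sum of these sections. Denote by $E_0$ and $E_\infty$ the exceptional curves over the first two points and by $E'$ the sum of the others. The functions $w$, $x$ and $x/w$ define base point free pencils $H_w$, $H_x$ and $H_{x/w}=H_x+H_w-E_0-E_\infty$. We have
\begin{align*}
K_{\Sigma_m/\PP^1}&=-2H_x+E_0+E_\infty+E',\\
D&=(2m+2)H_x+mH_w-(m+1)(E_0+E_\infty)-2E',
\end{align*}
and therefore
\begin{equation}\label{sigma}
2K_{\Sigma_m/\PP^1}+D=H_w+2N,\qquad\text{where}\qquad N:=\tfrac{m-1}{2}\,(H_x+H_{x/w}).
\end{equation}

Pull $\Sigma_{m_i}$ back along $f_i$. A node over $c\in C$ then has local equation $uv=t^{e_i(c)}$, where $t$ is a coordinate at $c$. Let $\tau_i\colon R_i\to C$ be the minimal resolution of this surface. Its fibres are reduced trees of smooth rational curves, and its relative canonical bundle $\omega_i$ is the pullback of $K_{\Sigma_{m_i}/\PP^1}$. We write $D_i$ and $N_i$ for the pullbacks of $D$ and $N$.

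The fibre product
\[
Y_0:=R_1\times_C\ldots\times_CR_{n-1}
\]
is locally a normal toric variety, so it has rational singularities. The following way of resolving it is well known, cf.\ \cite{Ha}. We give the local equations because we also need them over $\La$.

\begin{lemma}\label{small}
There is a projective small resolution $Y\to Y_0$, with projections $\pi\colon Y\to C$ and $p_i\colon Y\to R_i$, such that
\[
B:=\pi^*S+\sum_ip_i^*D_i
\]
is a reduced simple normal crossing divisor.
\end{lemma}

\begin{proof}
We add one factor $R$ at a time. Let $Y'$ be the resolution of the product of the previous factors. The components of the fibres of $Y'\times_CR$ are products of smooth varieties. At a singular point, $Y'\times_CR$ and its map to $C$ have the form
\begin{equation}\label{local}
uv=y_1\cdots y_l,\qquad t=y_1\cdots y_k,\qquad 2\leq l\leq k,
\end{equation}
initially with $l=k$. The horizontal divisors are given by further coordinates. The components of $\{t=0\}$ are $\{u=y_j=0\}$ and $\{v=y_j=0\}$ for $j\leq l$, which are not Cartier, and the Cartier divisors $\{y_j=0\}$ for $j>l$.

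Blow up the components of the fibres one after the other. Locally, a non-trivial step is the blowup of the ideal $(u,y_1)$, and it is small. In the chart $u=y_1u'$, the first equation becomes $u'v=y_2\cdots y_l$. This is again of the form \eqref{local} if $l>2$, and smooth with $t=y_1u'vy_3\cdots y_k$ if $l=2$. The chart $y_1=uy_1'$ is smooth, with $t=uy_1'y_2\cdots y_k$. In both charts, distinct local branches of the fibre still belong to distinct components. At the end, all components are Cartier, so no point of the form \eqref{local} is left.
\end{proof}

By K\"unneth's formula, $Rp_{i*}\Oh_Y=\Oh_{R_i}$ and $R\pi_*\Oh_Y=\Oh_C$. The natural map $\bigoplus_i p_i^*\omega_i\to\Omega^1_{Y/C}(\log\pi^*S)$ is a map of vector bundles. It is an isomorphism in codimension one, since the resolution is small, and hence everywhere. This gives the exact sequences
\begin{gather}
0\longrightarrow\pi^*\omega_C(S)\longrightarrow\Omega^1_Y(\log\pi^*S)\longrightarrow\bigoplus_ip_i^*\omega_i\longrightarrow0,\label{logforms}\\
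0\longrightarrow\mathcal T:=\bigoplus_ip_i^*\big(\omega_i(D_i)\big)^{-1}\longrightarrow\Theta_Y(-\log B)\longrightarrow\pi^*\Theta_C(-S)\longrightarrow0.\label{logfields}
\end{gather}
On each fibre of $\tau_i$, the bundle $\omega_i(D_i)$ is nef of positive total degree, so its dual has no sections there. Consequently,
\begin{equation}\label{locfree}
\pi_*\mathcal T=0,\qquad R^1\pi_*\mathcal T\ \text{is locally free},\qquad H^0(Y,\Theta_Y(-\log B))=0.
\end{equation}

\begin{proposition}\label{pairdef}
There is an isomorphism $\Def(Y,B)\simeq\Def(\cC)$.
\end{proposition}

\begin{proof}
Both functors are pro-representable. We construct morphisms $\Phi$ and $\Psi$ as in Remark~\ref{basic}(2).

Given a deformation of $\cC$, pull $\Sigma_{m_i}$ back along $f_{i,\La}$. By Definition~\ref{marked}(3), a node over $c$ still has the equation $uv=t^{e_i(c)}$, after absorbing a unit into $u$. Here, $t$ is now an equation of $c_\La$. We resolve it by repeatedly blowing up $(u,v,t)$ while the exponent is at least two. This centre is intrinsic: it is the non-smooth locus of the fibre over $c_\La$. The components of this fibre, which we define as the schematic closures of their open parts, are given by the same equations as over $\CC$. The same holds at each step of the proof of Lemma~\ref{small}. So the whole construction can be performed over $\La$, and we get
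\[
\Phi\colon\Def(\cC)\longrightarrow\Def(Y,B).
\]

Conversely, let $(Y_\La,B_\La)$ be given. Fix $i$, put $m=m_i$, and apply Lemma~\ref{descent} to the morphisms
\[
(Y,B)\longrightarrow(R_i,\,D_i+\tau_i^*S)\longrightarrow(C\times\PP^1,\ S\times\PP^1+C\times T_m)\longrightarrow(C,S).
\]
The resulting curve $C_\La$ and its sections $c_\La$ are independent of $i$. The deformation of $C\times\PP^1$ is a smooth family of rational curves over $C_\La$, with disjoint sections indexed by $T_m$. Those indexed by $0,1,\infty$ identify it with $C_\La\times\PP^1$. The section indexed by $t\in T_m$ is then given by $x=a_t$, where $a_0=0$, $a_1=1$, $a_\infty=\infty$, and the other $a_t$ are regular functions on $C_\La$, hence elements of $\La$.

For $\zeta\in\mu_m$, the lifting of the section $\{x=\zeta w\}$ of $R_i$ is a section over $C_\La$. Restricting $x$ to it, we obtain a lifting $\nu_\zeta\colon C_\La\to\PP^1$ of $\zeta f_i$. This section is disjoint from the other sections. Over each $c\in S$, it meets exactly one vertical component, which therefore cuts out $c_\La$ on it. Since the multiplicities in the pullback of $\{x=a_t\}$ are preserved by Lemma~\ref{descent}(1), we find
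\begin{equation}\label{nu}
\nu_\zeta^*(a_t)=\sum_{\zeta f_i(c)=t}e_i(c)\,c_\La\qquad\text{for all } t\in T_m.
\end{equation}
Taking $t=0$ and $t=\infty$ shows that $\nu_\zeta=b_\zeta\nu_1$ with $b_\zeta\in\La^*$. Evaluating this along a section $c_\La$ with $f_i(c)=\xi\in\mu_m$ gives $a_{\zeta\xi}=b_\zeta a_\xi$. Hence $b_\zeta=a_\zeta$, and $\zeta\mapsto a_\zeta$ is multiplicative. So $a_\zeta$ is a root of unity lifting $\zeta$, that is, $a_\zeta=\zeta$. Now \eqref{nu} says that the functions $f_{i,\La}:=\nu_1$ form a deformation of $\cC$. This defines
\[
\Psi\colon\Def(Y,B)\longrightarrow\Def(\cC),
\]
and $\Psi\circ\Phi=\mathrm{id}$ by construction. The argument also shows that, over $C\setminus S$, the pair $(Y_\La,B_\La)$ is $C_\La\times(\PP^1)^{n-1}$ with the divisors $x_i=0,\ \infty,\ \zeta,\ \zeta f_{i,\La}$.

Finally, consider a first order deformation of $(Y,B)$ whose image under $\Psi$ is trivial, and identify $(C_\La,c_\La,f_{i,\La})$ with the constant family. By Lemma~\ref{descent}(1), an equation of $c\in S$ pulls back to a product of local equations of components of $B_\La$. Thus, the deformation is locally trivial \emph{over $C$}, and it is given by a class in
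\[
H^1(Y,\mathcal T)=H^0(C,R^1\pi_*\mathcal T).
\]
By the description above, this section vanishes on $C\setminus S$. It is zero by \eqref{locfree}. So $\Psi$ is injective on tangent spaces.
\end{proof}

Since $\cC$ is even, there is a line bundle $M_0$ on $C$ with
\[
2M_0=2K_C+S+\sum_if_i^*\Oh_{\PP^1}(1).
\]
Its degree exceeds $2g(C)-2$. Put
\[
M:=\pi^*M_0+\sum_ip_i^*N_i,\qquad L:=M-K_Y.
\]
From $K_Y=\pi^*K_C+\sum_ip_i^*\omega_i$ and \eqref{sigma}, we get $2K_Y+B=2M$, so that $B\in|2L|$. The remaining hypotheses of Proposition~\ref{doublecover} are supplied by the next theorem, whose proof is deferred to Section~\ref{se7}.

\begin{theorem}\label{vanishing}
With the above notation:
\begin{enumerate}
\item $H^q(Y,\Omega^1_Y\otimes M)=0$ for all $q\geq2$.
\item $H^0(V,K_V-M)=0$ for every component $V$ of the intersection of two components of $B$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~A]
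The marked curve $\cC$ exists by Corollary~\ref{markeduniversal}. Let $X$ be the resolved double cover of $(Y,B)$. By \eqref{locfree}, Theorem~\ref{vanishing} and Propositions~\ref{doublecover} and~\ref{pairdef}, we have $H^0(X,\Theta_X)=0$ and
\[
\Def(X)\simeq\Def(Y,B)\simeq\Def(\cC)\simeq h_Z.
\]
By Remark~\ref{basic}(1), the Kuranishi space of $X$ is $(Z,z)$.

As $M_0$ is ample and the $N_i$ are globally generated, $M$ is semiample, and the associated morphism separates the fibres of $\pi$. On a general fibre $(\PP^1)^{n-1}$, the bundle $M$ has degree $2$ on the first $\kappa-1$ factors and degree $0$ on the others. Its Iitaka dimension is therefore $\kappa$. By \eqref{KX}, the bundle $K_X$ is semiample of the same Iitaka dimension.
\end{proof}

\begin{rem}\
\begin{enumerate}
\item For $(n,\kappa)=(3,1)$, a general fibre of $X\to C$ is the resolved double cover of $\PP^1\times\PP^1$ branched along four lines of each ruling. This is the Kummer surface of a product of two elliptic curves.
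\item For rigid manifolds, the restriction to $\Qb$ in Theorem~A is necessary. Indeed, spread a rigid projective manifold out over a variety defined over $\Qb$. All nearby fibres are isomorphic to it, and some of them are defined over $\Qb$. So, for $n\geq3$ and $\kappa\geq1$, the Kuranishi spaces of rigid minimal manifolds are exactly the spectra of local Artinian algebras defined over $\Qb$.
\end{enumerate}
\end{rem}

\begin{openprob}
Our manifolds are fibred over curves of large genus. Does Theorem~A remain true for simply connected minimal threefolds of Kodaira dimension one?
\end{openprob}


\section{The case \texorpdfstring{$\kappa=0$}{of Kodaira dimension zero}}\label{se6}

Here we start from an infinitesimally rigid manifold containing two rigid curves that are tangent to each other. After three blowups, the Kuranishi space becomes the intersection scheme of these curves.

Let $n\geq3$ and $E=\CC/\ZZ[\zeta_3]$. Let $\widetilde A$ be the blowup of $E^n$ in the fixed points of the diagonal action of $\mu_3$, and put $U:=\widetilde A/\mu_3$. This is a resolution of $E^n/\mu_3$, whose exceptional divisors are copies of $\PP^{n-1}$ with normal bundle $\Oh(-3)$. The next lemma is well known; the case $n=3$ appears in \cite{Be}.

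\begin{lemma}\label{rigidU}
The manifold $U$ has Kodaira dimension zero, and $H^0(\Theta_U)=H^1(\Theta_U)=0$.
\end{lemma}

\begin{proof}
The singularities $\frac13(1,\ldots,1)$ are canonical for $n\geq3$, which gives the first assertion. The blowup $\widetilde A$ has no vector fields, and there is an exact sequence
\[
\bigoplus_pT_pE^n\longrightarrow H^1(\Theta_{\widetilde A})\longrightarrow H^1(\Theta_{E^n}),
\]
where $p$ runs over the fixed points. The outer terms are spanned by the classes $\partial/\partial z_i$ and $d\bar z_j\otimes\partial/\partial z_i$, and they contain no invariants. The invariant part of the direct image of $\Theta_{\widetilde A}$ is the sheaf of vector fields on $U$ tangent to the exceptional divisors. Its $H^0$ and $H^1$ thus vanish. So do those of the normal bundles $\Oh_{\PP^{n-1}}(-3)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{twocurves}
There is a projective manifold $U'$ birational to $U$, with $H^0(\Theta_{U'})=H^1(\Theta_{U'})=0$, which contains smooth curves $\ell$ and $Q$ such that:
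\begin{enumerate}
\item $H^0(N_{\ell/U'})=H^0(N_{Q/U'})=0$.
\item The curves meet in a single point $o$, and in suitable coordinates $x,y$ and $u=(u_1,\ldots,u_{n-2})$ at $o$,
\[
\ell=\{y=u=0\},\qquad Q=\{y=x^2,\ u=0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\PP^{n-1}\subset U$ be the exceptional divisor over the origin. In a plane of $P$, choose a smooth conic $Q$, a point $o\in Q$ and the tangent line $\ell$ at $o$, all defined over $\QQ$. Choose two rational points of $\ell$ and five rational points of $Q$, all different from $o$.

Each of these seven points $v$ is the tangent direction of a $\mu_3$-stable subgroup $E_v\simeq E$ of $E^n$. The image $G_v\subset U$ of its strict transform is a smooth curve, which meets $P$ only at $v$, and transversally. The pullback of $N_{G_v/U}$ to $E_v$ is the normal bundle of $E_v$ in $\widetilde A$, a sum of line bundles of degree $-3$. Hence $H^0(N_{G_v/U})=0$.

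Let $U'$ be obtained by blowing up the seven curves $G_v$, or their strict transforms, one after the other. The normal bundle of the strict transform of a smooth curve injects into the original normal bundle. So $H^0(\Theta_{U'})=H^1(\Theta_{U'})=0$ by Remark~\ref{basic}(4). We keep the names $\ell$ and $Q$ for the strict transforms. Assertion (2) is clear, since nothing was changed near $o$.

A section of $N_{\ell/U'}$ gives a section of $N_{\ell/U}$. The latter lies in $N_{\ell/P}$, because $N_{P/U}$ is negative. At each chosen point $v\in\ell$, its value also lies in the line spanned by the tangent direction of $G_v$, which is transversal to $P$. So it vanishes at two points. As $N_{\ell/P}=\Oh(1)^{n-2}$, it is zero. The same argument applies to $Q$, with five points and $N_{Q/P}=\Oh_{\PP^1}(4)\oplus\Oh_{\PP^1}(2)^{n-3}$.
\end{proof}

\begin{theorem}\label{kappazero}
Let $X$ be obtained from $U'$ by blowing up first the point $o$, then the strict transform of $\ell$, and then that of $Q$. Then $X$ has Kodaira dimension zero, and its Kuranishi space is $\Spec\CC[x]/(x^2)$.
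\end{theorem}

\begin{proof}
The manifold $X$ is birational to $U$ and has no vector fields. By Remark~\ref{basic}(4), a deformation of $X$ consists of a $\La$-point $o_\La$ of $U'$, a lifting $\ell_\La$ of the second centre to the blowup of $o_\La$, and a lifting $Q_\La$ of the third centre to the blowup of $\ell_\La$.

The curves $\ell_\La$ and $Q_\La$ project isomorphically onto liftings of $\ell$ and $Q$ in $U'\times\Spec\La$. These liftings are constant by Lemma~\ref{twocurves}(1). Thus $\ell_\La$ and $Q_\La$ are prescribed away from $o$, and being the schematic closures of these parts, they are determined by $o_\La$. In the first blowup, $\ell_\La$ and the image of $Q_\La$ meet the exceptional divisor transversally, each in a $\La$-point lying over $o_\La$. Therefore $o_\La$ is a $\La$-point of the scheme $\ell\cap Q=\Spec\CC[x]/(x^2)$.

Conversely, let $o_\La=(\varepsilon,0,0)$ with $\varepsilon^2=0$. In the chart $y=(x-\varepsilon)y'$, $u=(x-\varepsilon)u'$ of its blowup, the two constant curves lift to
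\[
\ell_\La=\{y'=u'=0\}\qquad\text{and}\qquad\{y'=x+\varepsilon,\ u'=0\}.
\]
On the second curve, the ideal of $\ell_\La$ is generated by the non-zero divisor $x+\varepsilon$. This curve therefore lifts to the blowup of $\ell_\La$, which provides $Q_\La$. Hence $\Def(X)\simeq h_{\ell\cap Q}$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For $n\geq3$ and $\kappa\geq1$, apply Theorem~A to a non-reduced point. For $n\geq 3$ and $\kappa=0$, use Theorem~\ref{kappazero}. Examples with $n\geq3$ and $\kappa=-\infty$, and minimal examples with $(n,\kappa)=(2,2)$, are given in \cite{BP}.

In dimension one, only $\PP^1$ is rigid, and it is infinitesimally rigid. By \cite[Theorem~1.3]{BC}, a rigid surface that is not of general type is a del Pezzo surface or an Inoue surface, and it is infinitesimally rigid. Finally, a minimal manifold has $\kappa\geq0$. If $\kappa=0$, its canonical bundle is torsion, and its Kuranishi space is smooth by the Bogomolov--Tian--Todorov theorem, applied to the canonical \'etale cover.
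\end{proof}


\section{Proof of Theorem~\ref{vanishing}}\label{se7}

We return to the notation of Section~\ref{se5}. The components of $\pi^*S$ are called \emph{vertical}, and the other components of $B$ \emph{horizontal}. Since $Y\to Y_0$ is small, each vertical component $F$ has a birational morphism
\begin{equation}\label{vertical}
F\longrightarrow\Delta_1\times\ldots\times\Delta_{n-1}\simeq(\PP^1)^{n-1},
\end{equation}
where $\Delta_i$ is a component of a fibre of $\tau_i$. Different vertical components give different tuples $(\Delta_1,\ldots,\Delta_{n-1})$. The restriction $M|_F$ is the pullback of a globally generated line bundle under \eqref{vertical}. Hence
\begin{equation}\label{vertvan}
H^q(F,M)=0\qquad\text{for all } q\geq1.
\end{equation}

The remaining cohomology groups will be computed on $C$, with the help of the vector bundles $\cV_j:=\tau_{j*}N_j$.

\begin{lemma}\label{oncurve}
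We have $R^1\tau_{j*}N_j=0$ for all $j$, and for every subset $J\subset\{1,\ldots,n-1\}$,
\[
H^1\Big(C,\ M_0\otimes\bigotimes_{j\in J}\cV_j\Big)=0.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $N_j$ is globally generated, $R^1\tau_{j*}\Oh=0$ and the fibres have dimension one.

If $m_j=1$, then $\cV_j=\Oh_C$. If $m_j=3$, then $N_j$ restricts to $\Oh_{\PP^1}(2)$ on a general fibre, and the products of sections of $H_x$ and $H_{x/w}$ span its sections there. In both cases, $\cV_j$ is generically generated by global sections. So the bundle in the statement receives a map with torsion cokernel from a sum of copies of $M_0$. Since $\deg M_0>2g(C)-2$, we have $H^1(M_0)=0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
(1) Consider the residue sequence
\[
0\longrightarrow\Omega^1_Y\longrightarrow\Omega^1_Y(\log\pi^*S)\longrightarrow\bigoplus_{F\ \mathrm{vertical}}\Oh_F\longrightarrow0.
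\]
In view of \eqref{vertvan} and \eqref{logforms}, it suffices to show that the line bundles $\pi^*\omega_C(S)\otimes M$ and $p_i^*\omega_i\otimes M$ have no cohomology in degrees $q\geq2$. They are pulled back from $Y_0$, which has rational singularities. So K\"unneth's formula over $C$ and Lemma~\ref{oncurve} give
\[
R\pi_*M=M_0\otimes\bigotimes_j\cV_j,\qquad
R\pi_*(p_i^*\omega_i\otimes M)=R\tau_{i*}(\omega_i\otimes N_i)\otimes M_0\otimes\bigotimes_{j\neq i}\cV_j.
\]
The first complex is a sheaf on a curve, which settles the case of $\pi^*\omega_C(S)\otimes M$. The second has cohomology sheaves only in degrees $0$ and $1$. The only group left to consider is thus
\[
H^2(Y,p_i^*\omega_i\otimes M)=H^1\Big(C,\ R^1\tau_{i*}(\omega_i\otimes N_i)\otimes M_0\otimes\bigotimes_{j\neq i}\cV_j\Big).
\]
If $m_i=1$, then $N_i$ is trivial and $R^1\tau_{i*}\omega_i=\Oh_C$, so this group vanishes by Lemma~\ref{oncurve}. If $m_i=3$, then $\omega_i\otimes N_i$ is trivial on a general fibre. In this case, $R^1\tau_{i*}(\omega_i\otimes N_i)$ is a torsion sheaf, and the group vanishes as well.

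(2) The variety $V$ is smooth of dimension $n-2\geq1$. If it is uniruled, then it is covered by rational curves on which $K_V$ is negative. As $M$ is nef, $K_V-M$ has no sections in this case.

Suppose first that one of the two components is a vertical component $F$. If the divisor $V\subset F$ is contracted by \eqref{vertical}, then it is uniruled, because the target is smooth \cite[Proposition~1.3]{KM}. Otherwise, $V$ is birational to its image. The second component either lies over a section of some $R_i$, or it lies over a fibre component of some $R_i$ different from $\Delta_i$. In both cases, $p_i(V)$ is a point. So the image of $V$ is a fibre of the $i$-th projection, and $V$ is rational.

Suppose now that both components are horizontal. As $B$ has normal crossings, $V$ lies in no vertical component, and it is birational to $C\times(\PP^1)^{n-3}$. For $n\geq4$, it is uniruled. For $n=3$, it is a section of $\pi$, and
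\[
\deg(K_V-M)\leq2g(C)-2-\deg M_0<0.\qedhere
\]
\end{proof}

\end{document}
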